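# Dimension-free weighted estimates for Laguerre Riesz transforms and square functions of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Szarek proved that the basic operators associated with Laguerre expansions of convolution type are Calderón–Zygmund operators for every $\alpha\in(-1,\infty)^d$. The resulting weighted $L^p$ bounds depend on $d$ and $\alpha$. We prove dimension-free weighted bounds for the full vectors of Riesz transforms and mixed square functions of every order, in the same range of $\alpha$. The constants depend on $\alpha$ only through an explicit power of $\min(1,\min_i(\alpha_i+1))$. The first-order Riesz vector is bounded on $L^p$ by a constant depending on $p$ alone. We show that this uniformity in $\alpha$ fails for every higher order, and that a dimension-free weak type $(1,1)$ bound holds for the Riesz vectors exactly in orders one and two.

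## 1. Introduction

### Setting

Let $\alpha\in(-1,\infty)^d$ and put
$$a_i=\alpha_i+1,\qquad A=\sum_i a_i,\qquad \varepsilon=\min(1,a_1,\dots,a_d).$$
On $X=(0,\infty)^d$ with $d\mu=\prod_i x_i^{2a_i-1}dx$, consider
$$B=-\sum_i\Big(\partial_i^2+\frac{2a_i-1}{x_i}\partial_i\Big),\qquad L=B+|x|^2,\qquad \delta_i=\partial_i+x_i .$$
The Laguerre functions $\ell_k^\alpha$, $k\in\mathbb N^d$, form an orthonormal eigenbasis of $L$ with eigenvalues $4|k|+2A$. The kernels of the Laguerre semigroup $T_t=e^{-tL}$ and of the Markovian Bessel semigroup $W_t=e^{-tB}$ are products of the one-dimensional kernels
$$G_t^a(x,y)=\frac{e^{-\frac12(x^2+y^2)\coth 2t}}{(\sinh 2t)^{a}}\,j_a\Big(\frac{xy}{\sinh 2t}\Big),\qquad W_t^a(x,y)=\frac{e^{-(x^2+y^2)/4t}}{(2t)^{a}}\,j_a\Big(\frac{xy}{2t}\Big),\tag{1.1}$$
respectively, where $j_a(z)=z^{1-a}I_{a-1}(z)$.

Write $D^Nf=(\delta^nf)_{|n|=N}$, with the Euclidean norm on such vectors. We study
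$$R_N=D^NL^{-N/2},\qquad g_{N,m}f=\Big(\int_0^\infty|\partial_t^mD^NT_tf|^2\,t^{N+2m-1}dt\Big)^{1/2}\quad(N+m>0),$$
together with $T_*f=\sup_t|T_tf|$ and the Laplace transform type multipliers $M_\omega=\int_0^\infty\omega(t)LT_t\,dt$.

Following Petermichl and Volberg [PV], we measure a weight by its heat characteristic
$$[w]_p=\sup_{t>0,\ x\in X}W_tw(x)\,\big(W_t(w^{1-p'})(x)\big)^{p-1}.$$
It is finite exactly when $w$ belongs to the Muckenhoupt class $A_p^\alpha$ of $(X,\mu,|\cdot|)$; see Lemma 2.1. We write $\|\cdot\|_{p,w}$ for the norm of $L^p(w\,d\mu)$.

### Previous results

* Nowak and Szarek [NSz, Theorem 4.1 and Corollary 4.2], extending [NSt], proved that $T_*$, $M_\omega$, the components of $R_N$ and $g_{N,m}$, and the Laplace–Stieltjes multipliers are Calderón–Zygmund operators for all $\alpha\in(-1,\infty)^d$. They are therefore bounded on $L^p(w\,d\mu)$ for $w\in A_p^\alpha$, with constants depending on $d$ and $\alpha$. See [NSS] for the Laguerre–Dunkl extension.
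* Without weights, dimension-free bounds for $T_*$, $M_\omega$ and $g_{0,m}$ belong to general semigroup theory [St, Co].
* Wróbel obtained dimension-free bounds for Riesz transforms in a single coordinate [W1]. For the vector $R_1$ he proved an unweighted bound $C\max(p,p')$ under the restriction $\alpha\in[-1/2,\infty)^d$ [W2]. Higher orders were treated for Hermite functions, which correspond to $\alpha_i=-1/2$, in [HRST].
* The obstacle method of Ouyang, Spector and Stockdale [OSS], in the general form of Chen, Jiang, Li and Li [CJLL] (see also [Ou]), gives uniform unweighted bounds for $R_1$ of weak type $(1,1)$ and on $L^p$ for $1<p\le2$.
* On complete manifolds, dimension-free weighted bounds for the first-order Riesz vector are known under nonnegative Bakry–Émery curvature [DPS]. The preprint [Pr] treats the first-order transform for $p>2$ on complete manifolds without curvature assumptions.

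The threshold $-1/2$ is a curvature condition. With $\delta_i^*=-\partial_i+x_i-(2a_i-1)/x_i$, the commutator $[\delta_i,\delta_i^*]=2+(2\alpha_i+1)x_i^{-2}$ is unbounded below as soon as $\alpha_i<-1/2$.

### Results

For $1<p<\infty$ put $q=\min(p,2)$ and define $\gamma_N=\gamma_N(p)$ by
$$\gamma_{2M}=\frac Mq,\qquad \gamma_{2M+1}=\frac Mq+\frac1q-\frac12 .$$
For $p\ge2$ this is $\gamma_N=\frac12\lfloor N/2\rfloor$.

**Theorem 1.** Let $d\ge1$, $\alpha\in(-1,\infty)^d$, $1<p<\infty$, $[w]_p\le Q$ and $\eta>0$. The following estimates hold for $f\in L^2(\mu)\cap L^p(w\,d\mu)$, with constants $C$ depending only on $p,Q,N,m,\eta$.

**(a)** $\|T_*f\|_{p,w}\le C\|f\|_{p,w}$ and $\|M_\omega f\|_{p,w}\le C\|\omega\|_\infty\|f\|_{p,w}$.

**(b)** $\|g_{N,m}f\|_{p,w}\le C\varepsilon^{-\gamma_N}\|f\|_{p,w}$.

**(c)** For $N\ge1$,
$$\|R_Nf\|_{p,w}\le C\|f\|_{p,w}\cdot\begin{cases}\varepsilon^{-\gamma_N-\eta},&N\text{ odd},\\ \varepsilon^{-\gamma_N-1-\eta},&N\text{ even}.\end{cases}$$

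**(d)** If $p\ge2$, or if $w\equiv1$, then $\|R_1f\|_{p,w}+\|g_{1,m}f\|_{p,w}\le C\|f\|_{p,w}$. In particular,
$$\sup_{d\ge1}\ \sup_{\alpha\in(-1,\infty)^d}\|R_1\|_{L^p(\mu)\to L^p(\mu;\ell^2)}<\infty,\qquad 1<p<\infty.$$

**Theorem 2.**

**(a)** Let $1<p<\infty$, $N\ge1$ and $0<\varepsilon_0\le1$. The supremum of the unweighted $L^p$ norm of $R_N$ over all $(d,\alpha)$ with $\varepsilon=\varepsilon_0$ is at least $c\,\varepsilon_0^{-\lfloor N/2\rfloor/q}$. The same holds for $g_{N,m}$. Here $c=c(p,N,m)>0$.

**(b)** For $N=1,2$, the weak type $(1,1)$ norm of $R_N$ is at most $C\|R_N\|_{2\to2}$ with $C$ absolute, so it is bounded in terms of $\varepsilon$ alone. For $N\ge3$ and $A\ge N$, it is at least $c_NA^{N/2-1}\ge c_N(\varepsilon d)^{N/2-1}$.

**(c)** Let $p\ne2$. The supremum of the $L^p$ norms of the Laplace–Stieltjes multipliers $\int T_t\,d\nu(t)$ with $\int e^{-2At}d|\nu|(t)\le1$ grows at least exponentially in $A$.

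Theorem 1 is thus a dimension-free strengthening of the weighted $L^p$ results of [NSz] for four of its five families of operators. By Theorem 2(c), no such strengthening holds for the fifth.

To my knowledge, the following are new:

* the dimension-free bound for $R_1$ when $p>2$ and parameters below $-1/2$ are allowed, and its uniformity as $\alpha_i\to-1$;
* the dimension-free bounds for the higher-order vectors with general $\alpha$, even when $w\equiv1$ and $\alpha\in[-1/2,\infty)^d$;
* the weighted forms of Theorem 1(b)–(d), and the determination of the dependence on $\varepsilon$.

Theorem 1(a) and the positive half of Theorem 2(b) are direct applications of known tools.

The exponent in Theorem 1(b) is optimal when $p\ge2$ or $N$ is even. The exponent in Theorem 1(c) is optimal up to $\eta$ when $p\ge2$ and $N$ is odd. I do not claim optimal exponents in the other cases, optimal dependence on $p$ and $Q$, or dimension-free endpoint bounds beyond Theorem 2(b).

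The proof replaces curvature by two ingredients. The first is a pointwise bound for $D^NT_t$, based on the independence of the logarithmic derivatives of a product kernel. The second is a Littlewood–Paley decomposition adapted to an auxiliary semigroup with parameter $\alpha_i+2$. This semigroup is dominated by $T_t$ for every $\alpha$, by the Bessel recurrence that underlies [NSz].

Unless stated otherwise, constants implied by $\lesssim$ are independent of $d$ and $\alpha$. A norm without a subscript is that of $L^2(\mu)$.

## 2. Weights

**Lemma 2.1.** $[w]_p<\infty$ if and only if $w\in A_p^\alpha$.

*Proof.* In this proof constants may depend on $d$ and $\alpha$. Since $j_a(z)\simeq(1+z)^{1/2-a}e^z$,
$$W_t^a(x,y)\simeq t^{-1/2}(t+xy)^{1/2-a}e^{-(x-y)^2/4t}.$$
The ratio $(t+xy)/(t+x^2)$ and its reciprocal are $\lesssim1+(x-y)^2/t$. By [NSz, Lemma 2.2], the ball with centre $x$ and radius $\sqrt t$ has measure $V(x,t)\simeq t^{d/2}\prod_i(t+x_i^2)^{a_i-1/2}$. Hence
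$$e^{-|x-y|^2/t}\lesssim V(x,t)\,W_t(x,y)\lesssim e^{-|x-y|^2/8t}.$$
The lower bound shows that $[w]_p<\infty$ implies $w\in A_p^\alpha$.

Conversely, if $w\in A_p^\alpha$, then $w\,d\mu$ and $w^{1-p'}d\mu$ are doubling. Summing the upper bound over dyadic annuli bounds $W_tw(x)$ and $W_t(w^{1-p'})(x)$ by the corresponding averages over that ball. ∎

For $\theta<1$ close to $1$, define
$$\frac1p=\frac{1-\theta}2+\frac\theta{p_\theta},\qquad w_\theta=w^{p_\theta/(\theta p)}.$$
Note that $p_\theta\ge2$ if $p\ge2$. For a linear operator $U$ with values in Hilbert-valued functions, the Stein–Weiss theorem [SW] gives
$$\|U\|_{L^p(w)}\le\|U\|_{L^2(\mu)}^{1-\theta}\,\|U\|_{L^{p_\theta}(w_\theta)}^\theta.\tag{2.1}$$

**Lemma 2.2.** If $[w]_p\le Q$, there are $\theta_0<1$ and $Q'<\infty$, depending only on $p$ and $Q$, such that $[w_\theta]_{p_\theta}\le Q'$ for $\theta_0\le\theta<1$.

*Proof.* We first show that
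$$W_t(w^{1+\kappa})\le2(W_tw)^{1+\kappa}\quad\text{for some }\kappa=\kappa(p,Q)>0.\tag{2.2}$$
We use the reverse Hölder argument for continuous martingales; compare [DM].

Fix $x$ and $t$. Let $(Z_s)$ be the Bessel diffusion on $[0,\infty)^d$ with semigroup $W_s$, started at $x$. Put $Y=w(Z_t)$ and normalize $w$ so that $\mathbb EY=1$. The martingale $M_s=W_{t-s}w(Z_s)$ is continuous on $[0,t)$. It tends to $Y$ as $s\uparrow t$, because $Z$ has continuous paths.

For $\lambda>1$, let $\tau$ be the first time at which $M=\lambda$. On $\{\tau<t\}$ we have $\mathbb E[Y^{1-p'}|\mathcal F_\tau]\le(Q/\lambda)^{p'-1}$. With $\beta=2^{1-p}/Q$, Markov's inequality gives $\mathbb P(Y\le\beta\lambda\,|\,\mathcal F_\tau)\le1/2$ on this event. Therefore
$$\mathbb E[Y;Y>\lambda]\le\lambda\,\mathbb P(\tau<t)\le2\lambda\,\mathbb P(Y>\beta\lambda).$$
With $Y_R=\min(Y,R)$, it follows that
$$\mathbb E[YY_R^\kappa]=\int_0^R\kappa\lambda^{\kappa-1}\mathbb E[Y;Y>\lambda]\,d\lambda\le1+2\kappa\beta^{-1-\kappa}\,\mathbb E[YY_R^\kappa].$$
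Take $\kappa=\beta^2/4$, absorb the last term and let $R\to\infty$. This proves (2.2).

The same argument applies to $v=w^{1-p'}$, since $[v]_{p'}\le Q^{p'-1}$. Now $w_\theta=w^b$ and $w_\theta^{1-p_\theta'}=v^{\tilde b}$, where $b=p_\theta/(\theta p)$ and $\tilde b=b(p-1)/(p_\theta-1)$. Both exponents tend to $1$ as $\theta\to1$. For $\theta$ close to $1$, (2.2) and Jensen's inequality therefore give $[w_\theta]_{p_\theta}\le2^{p_\theta}Q^b$. ∎

## 3. Auxiliary semigroups and martingale estimates

Put $S_t^a(x,y)=(xy)^2G_t^{a+2}(x,y)$. For every $a>0$,
$$0\le S_t^a\le G_t^a\le W_t^a.\tag{3.1}$$
The middle inequality follows from the recurrence $j_a(z)=2a\,j_{a+1}(z)+z^2j_{a+2}(z)$. The last follows from (1.1), since $j_a$ is increasing, $\sinh2t\ge2t$ and $\coth 2t\ge1/(2t)$.

For $1\le i\le d$, replace the $i$th factor of the kernel of $T_t$ by $S_t^{a_i}$. This gives a self-adjoint semigroup $e^{-tH_i}$ on $L^2(\mu)$. It is conjugate, by multiplication by $x_i^2$, to the Laguerre semigroup with parameter $\alpha+2e_i$. Thus $H_i$ has the orthonormal eigenbasis $x_i^2\ell_k^{\alpha+2e_i}$, with eigenvalues $4|k|+2A+4$. Direct computation shows that on the span of this basis
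$$H_i=L+4a_i\,x_i^{-2}.\tag{3.2}$$

Put $H_0=L$. Given a finite set $J$ and a map $i:J\to\{0,\dots,d\}$, let $H=\bigoplus_{j\in J}H_{i(j)}$, acting on $L^2(\mu;\ell^2(J))$. Throughout the paper,
$$\psi(z)=e^{-2z}-e^{-4z}.$$

We use the following case of [DPS, Corollary 1].

> Let $M,Y$ be finite Hilbert-valued martingales with $|Y_0|\le|M_0|$ and $|Y_{k+1}-Y_k|\le|M_{k+1}-M_k|$. Let $w$ be a positive random variable with $\mathbb E[w|\mathcal F_k]\,\mathbb E[w^{1-p'}|\mathcal F_k]^{p-1}\le Q$ for all $k$. Then
> $$\big\|\max_k|Y_k|\big\|_{L^p(w)}\le C_pQ^{\max(1,p'-1)}\|M_{\rm final}\|_{L^p(w)}.$$

**Proposition 3.1.** Theorem 1(a) holds. Moreover, for every $H$ as above and every $F\in L^2(\mu;\ell^2(J))$,
$$\Big\|\Big(\int_0^\infty\big(W_t|(e^{-tH}-e^{-3tH})F|^q\big)^{2/q}\frac{dt}t\Big)^{1/2}\Big\|_{p,w}\le C_{p,Q}\|F\|_{p,w},\tag{3.3}$$
$$\Big\|\Big(\int_0^\infty|\psi(tH)F|^2\frac{dt}t\Big)^{1/2}\Big\|_{p,w}\le C_{p,Q}\|F\|_{p,w}.\tag{3.4}$$

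*Proof.* **Step 1: a single Markov semigroup.** Give $\tilde X=X\times\{\pm1\}^d\times\{\pm1\}^d$ the product $\tilde\mu$ of $\mu$ with the uniform probability measure. Define
$$P_t\big((x,\sigma,\rho),(y,\sigma',\rho')\big)=\prod_i\Big[W_t^{a_i}+\sigma_i\sigma_i'G_t^{a_i}+\rho_i\rho_i'(1+\sigma_i\sigma_i')S_t^{a_i}\Big](x_i,y_i).$$
This kernel is symmetric, and it is nonnegative by (3.1). In each coordinate it acts on the four characters $1,\sigma_i,\rho_i,\sigma_i\rho_i$ by the semigroups $W,G,S,S$, respectively. So $P_t$ is a symmetric Markov semigroup, equal to $W_t$ on functions of $x$ alone.

Let $\chi_0=\prod_l\sigma_l$ and $\chi_i=\rho_i\prod_{l\ne i}\sigma_l$, and put $\tilde F=(F_j\chi_{i(j)})_{j\in J}$. Then $|\tilde F|=|F|$ and $P_t\tilde F=(e^{-tH}F)^\sim$.

**Step 2: Rota's martingale** (see [St]). For $0=t_0<\dots<t_n$, let $Z_0,\dots,Z_n$ be the Markov chain with initial measure $\tilde\mu$ and transitions $P_{t_{k+1}-t_k}$. By symmetry,
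$$M_k:=P_{t_k}\tilde F(Z_k)=\mathbb E[\tilde F(Z_0)\,|\,Z_k,\dots,Z_n].$$
Conditionally on $Z_n$, this is a martingale in reversed time on a probability space. The weight $w(Z_0)$ has martingale characteristic at most $Q$. Apply the quoted theorem and integrate over $Z_n$. For any vectors $v_k$ in the unit ball of a Hilbert space we obtain
$$\big\|\max_k|M_k|\big\|_{L^p(w(Z_0))}+\Big\|\sum_kv_k\otimes(M_k-M_{k+1})\Big\|_{L^p(w(Z_0))}\lesssim\|F\|_{p,w}.\tag{3.5}$$

We have $\mathbb E[M_k|Z_0]=P_{2t_k}\tilde F(Z_0)$, and conditioning on $Z_0$ is a contraction on $L^p(w(Z_0))$. Taking $H=L$ and refining the partition gives the bound for $T_*$. It also gives the bound for $M_\omega$ when $\omega$ is a compactly supported step function. For general $\omega$, approximate boundedly almost everywhere by step functions. The multipliers converge strongly in $L^2$, and Fatou's lemma applies.

**Step 3: square functions.** Fix an integer $l\ge1$ and take $t_k=2^{k/l-l}$ for $1\le k\le n=2l^2$. The vector
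$$Y=\big(l^{-1/2}(M_k-M_{k+l})\big)_{1\le k\le n-l}$$
has the form of the sum in (3.5). Since $t_{k+l}=2t_k$,
$$\mathbb E[M_k-M_{k+l}\,|\,Z_0,\dots,Z_k]=(P_{t_k}-P_{3t_k})\tilde F(Z_k).$$
Apply Jensen's inequality, then Minkowski's inequality in $\ell^{2/q}$, and finally use $q\le p$:
$$\Big(\frac1l\sum_{k=1}^{n-l}\big(W_{t_k}|(e^{-t_kH}-e^{-3t_kH})F|^q\big)^{2/q}(Z_0)\Big)^{1/2}\le\mathbb E\big[|Y|^q\big|Z_0\big]^{1/q}\le\mathbb E\big[|Y|^p\big|Z_0\big]^{1/p}.$$
Use (3.5) and let $l\to\infty$. Fatou's lemma for these Riemann sums gives (3.3).

Finally, (3.1) implies $|e^{-tH}\Phi|\le W_t|\Phi|\le(W_t|\Phi|^q)^{1/q}$. Taking $\Phi=(e^{-tH}-e^{-3tH})F$ gives (3.4). ∎

## 4. A pointwise estimate for derivatives

**Proposition 4.1.** For $1<q\le2$, $N\ge0$, $f\in L^2(\mu)$ and $t>0$,
$$t^{N/2}|D^NT_tf|\le C_{N,q}\,\varepsilon^{-\gamma_N}\,(T_t|f|^q)^{1/q}.\tag{4.1}$$

*Proof.* Let $r=q'\ge2$. We use the elementary facts
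$$\gamma_j+\gamma_k\le\gamma_{j+k},\qquad \gamma_j\ge\tfrac12\lfloor j/2\rfloor,\qquad \gamma_j\ge1/q\ \text{ for } j\ge2.$$

**Step 1: one variable.** Let $a\ge\varepsilon$. By the power series of $j_a$, the probability measure $W_{1/4}^a(x,y)y^{2a-1}dy$ has, in the variable $u=y^2$, the density
$$p_x(u)=\sum_{k\ge0}\pi_k(x^2)h_{a+k}(u),\qquad \pi_k(\lambda)=e^{-\lambda}\frac{\lambda^k}{k!},\quad h_b(u)=\frac{u^{b-1}e^{-u}}{\Gamma(b)}.$$
Let $K$ be Poisson with mean $x^2$, and let $U$ have conditional density $h_{a+K}$ given $K$. For $j\ge1$ put
$$\xi_j=\frac{\partial_x^jp_x}{p_x}(U)=\mathbb E\Big[\frac{\partial_x^j[\pi_K(x^2)]}{\pi_K(x^2)}\,\Big|\,U\Big].$$
Then $\mathbb E\xi_j=0$. We claim that
$$\|\xi_j\|_r\lesssim\varepsilon^{-\gamma_j}\quad\text{uniformly in }x\text{ and }a.\tag{4.2}$$

Suppose $x\ge1$. For complex $z$ with $|z|=1/2$,
$$\mathbb E\Big|\frac{\pi_K((x+z)^2)}{\pi_K(x^2)}\Big|^r=\exp\Big(-r\operatorname{Re}(2xz+z^2)+x^2\big(|1+z/x|^{2r}-1\big)\Big)\le C_r,$$
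because $|1+z/x|^{2r}=1+2r\operatorname{Re}z/x+O_r(x^{-2})$. Cauchy's formula and Minkowski's inequality give $\|\xi_j\|_r\lesssim1$.

Suppose $x\le1$ and write $\lambda=x^2$. We have $\partial_\lambda\sum_k\pi_kc_k=\sum_k\pi_k(c_{k+1}-c_k)$. Hence $(\partial_\lambda^jp_x/p_x)(U)$ is a fixed linear combination of the variables
$$\mathbb E\big[h_{a+K+i}(U)/h_{a+K}(U)\,\big|\,U\big],\qquad 0\le i\le j.$$
For $b\ge\varepsilon$,
$$\int_0^\infty\Big(\frac{h_{b+i}}{h_b}\Big)^rh_b\,du=\frac{\Gamma(b+ir)\,\Gamma(b)^{r-1}}{\Gamma(b+i)^r}\lesssim\min(1,b)^{1-r}\le\varepsilon^{1-r}.$$
So $\|\partial_\lambda^jp_x/p_x\|_r\lesssim\varepsilon^{-1/q}$. By the chain rule, $\|\xi_j\|_r\lesssim\varepsilon^{-1/q}$, which proves (4.2) for $j\ge2$.

For $j=1$ the chain rule gives $\|\xi_1\|_r\lesssim x\varepsilon^{-1/q}$. Also $\xi_1=\mathbb E[2(K-x^2)/x\,|\,U]$ and $\mathbb E|K-x^2|^r\lesssim x^2$, so $\|\xi_1\|_r\lesssim x^{1-2/q}$. Use the first bound for $x\le\sqrt\varepsilon$ and the second for $x\ge\sqrt\varepsilon$. This completes the proof of (4.2).

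**Step 2: products.** Take independent variables $U_1,\dots,U_d$ corresponding to the pairs $(a_i,x_i)$, with associated variables $\xi_{i,j}$. Put $\xi_{i,0}=1$ and $\xi_n=\prod_i\xi_{i,n_i}$. We claim that
$$\Big\|\sum_{|n|=N}c_n\xi_n\Big\|_r\lesssim\varepsilon^{-\gamma_N}\Big(\sum_n|c_n|^2\Big)^{1/2}.\tag{4.3}$$
This is trivial for $N=0$. For $N\ge1$, group the terms according to the last index $i$ with $n_i\ne0$. The sum becomes $\sum_id_i$, where
$$d_i=\sum_{j=1}^N\xi_{i,j}Y_{i,j}$$
and $Y_{i,j}$ is a sum of the same type, of order $N-j$, in $U_1,\dots,U_{i-1}$.

The $d_i$ are martingale differences. Since $r\ge2$, the inequalities of Burkholder and Minkowski give $\|\sum_id_i\|_r^2\lesssim\sum_i\|d_i\|_r^2$. By independence, $\|\xi_{i,j}Y_{i,j}\|_r=\|\xi_{i,j}\|_r\|Y_{i,j}\|_r$. Each $c_n$ occurs in exactly one $Y_{i,j}$. Thus (4.2), induction on $N$ and $\gamma_j+\gamma_{N-j}\le\gamma_N$ prove (4.3).

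Now $\partial^nW_{1/4}f(x)=\mathbb E[f(\sqrt{U_1},\dots,\sqrt{U_d})\,\xi_n]$. Hölder's inequality, duality in $\ell^2$ and scaling give
$$|\nabla^NW_\tau f|\lesssim\varepsilon^{-\gamma_N}\tau^{-N/2}(W_\tau|f|^q)^{1/q},\qquad\tau>0.\tag{4.4}$$
Here $|\nabla^Nh|$ is the Hilbert–Schmidt norm of the tensor of $N$th derivatives. It is comparable to $|(\partial^nh)_{|n|=N}|$ within a factor $\sqrt{N!}$.

**Step 3: the Laguerre semigroup.** Put $c=\cosh2t$, $\tau=\frac12\tanh2t$ and $\kappa=1-2\tau=e^{-2t}/c$. By (1.1),
$$T_tf(x)=\mathfrak m(x)\,(W_\tau f)(x/c),\qquad \mathfrak m(x)=c^{-A}e^{-\tau|x|^2}.$$
Also $\delta^n=e^{-|x|^2/2}\partial^ne^{|x|^2/2}$. The tensor $e^{-\kappa|x|^2/2}\nabla^ke^{\kappa|x|^2/2}$ is a sum of at most $C_k$ tensor products of copies of $\kappa\,\mathrm{Id}$ and $\kappa x$. Leibniz' rule therefore gives
$$|D^NT_tf(x)|\lesssim\mathfrak m(x)\sum_{k=0}^N\sum_{j\le k/2}(\kappa\sqrt d)^j(\kappa|x|)^{k-2j}\,c^{k-N}\,|\nabla^{N-k}W_\tau f|(x/c).$$
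We have $c^2\tau\ge t$, $\kappa\le1/c$, $A\ge\varepsilon d$ and $\kappa^2/\log c\lesssim t^{-2}$. Consequently,
$$\mathfrak m(x)^{1/r}(\kappa\sqrt d)^j(\kappa|x|)^{k-2j}\lesssim\Big(\frac{\kappa^2d}{A\log c}\Big)^{j/2}\Big(\frac{\kappa^2}\tau\Big)^{k/2-j}\lesssim\varepsilon^{-\gamma_k}t^{-k/2}.$$
By (4.4) and $c^2\tau\ge t$,
$$\mathfrak m(x)^{1/q}c^{k-N}|\nabla^{N-k}W_\tau f|(x/c)\lesssim\varepsilon^{-\gamma_{N-k}}t^{-(N-k)/2}(T_t|f|^q(x))^{1/q}.$$
Multiplying the last two estimates proves (4.1). ∎

## 5. Square functions

Put $K_t=t^{N/2}D^NT_t$, $\Delta_t=T_t-T_{3t}$ and
$$V_Nf=\Big(\int_0^\infty|K_t\Delta_tf|^2\frac{dt}t\Big)^{1/2}=\Big(\int_0^\infty|t^{N/2}D^N\psi(tL)f|^2\frac{dt}t\Big)^{1/2}.$$
By (4.1), the domination $T_t\le W_t$, and (3.3) with $H=L$,
$$\|V_Nf\|_{p,w}\lesssim\varepsilon^{-\gamma_N}\|f\|_{p,w}.\tag{5.1}$$

We next show that
$$\|V_1f\|_{p,w}\lesssim\|f\|_{p,w}\qquad\text{if }p\ge2\text{ or }w\equiv1.\tag{5.2}$$
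For $p\ge2$ this is (5.1), since then $\gamma_1=0$. For $p<2$ and $w\equiv1$ we use Stein's argument [St].

Let $0\le f\in C_c(X)$ be nonzero and put $u=T_tf>0$. Then
$$\mathcal J:=-(\partial_t+B)u^p=p(p-1)u^{p-2}|\nabla u|^2+p|x|^2u^p\gtrsim u^{p-2}|D^1u|^2.$$
The function $u^p$ is smooth and even in each space variable, and it has Gaussian decay together with its derivatives. Hence $\int Bu^p\,d\mu=0$, and so $\iint\mathcal J\,d\mu\,dt\le\|f\|_p^p$. Moreover,
$$(V_1f)^2\lesssim(g_{1,0}f)^2\lesssim(T_*f)^{2-p}\int_0^\infty\mathcal J\,dt.$$
Hölder's inequality and Theorem 1(a) give (5.2) for such $f$. The general case follows by splitting into nonnegative parts, approximation and Fatou's lemma.

**Proof of Theorem 1(b) and of the square function part of (d).** We use the Mellin transform method of Cowling and Meda [Co, Me]. The operator $L^{iu}$ equals $M_\omega$ with $\omega(t)=t^{-iu}/\Gamma(1-iu)$, and it is unitary on $L^2(\mu)$. Theorem 1(a), Lemma 2.2 and (2.1) give
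$$\|L^{iu}f\|_{p,w}\lesssim e^{\theta_0\pi|u|/2}\|f\|_{p,w},\qquad\theta_0<1.\tag{5.3}$$

For $m\ge2$, Mellin inversion gives
$$z^me^{-3z}=\psi(z)\sum_{j\ge0}z^me^{-(2j+1)z}=\psi(z)\int_{\mathbb R}h(u)z^{iu}du,$$
where
$$h(u)=\frac{\Gamma(m-iu)}{2\pi}\sum_{j\ge0}(2j+1)^{iu-m},\qquad |h(u)|\lesssim(1+|u|)^me^{-\pi|u|/2}.$$
Since $|t^{iu}|=1$, Minkowski's inequality yields
$$g_{N,m}f\lesssim\int_{\mathbb R}|h(u)|\,V_N(L^{iu}f)\,du.$$
Together with (5.1)–(5.3), this proves the required bounds for $m\ge2$.

For the remaining values of $m$, put $\beta=N/2+m>0$. Then
$$t^\beta\partial_t^mD^NT_tf=-\int_t^\infty(t/s)^\beta\,s^{\beta+1}\partial_s^{m+1}D^NT_sf\,\frac{ds}s .$$
Young's inequality on the multiplicative group $(0,\infty)$ gives $g_{N,m}f\le\beta^{-1}g_{N,m+1}f$ pointwise. ∎

## 6. Almost orthogonality in $L^2$

Fix $N\ge1$. For each $n$ with $|n|=N$, choose an index $i(n)$ with $n_{i(n)}>0$. If $N$ is odd, choose it so that $n_{i(n)}$ is odd. Let $H=\bigoplus_{|n|=N}H_{i(n)}$ and $\varphi=\sqrt\psi$. Then
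$$\varphi(z)^2\le\min(1,2z,1/z).$$

**Proposition 6.1.** For $s,t>0$,
$$\|\varphi(sH)K_t\|_{2\to2}\le C_N\,\Lambda\,\min(s/t,t/s)^{\nu},$$
where
$$(\Lambda,\nu)=\begin{cases}(1,\ 1/8),&N=1,\\ (\varepsilon^{-N},\ 1/8),&N\ge3\text{ odd},\\ (\varepsilon^{-N},\ \varepsilon/4),&N\text{ even}.\end{cases}$$

*Proof.* Let $\mathcal P$ be the space of polynomials multiplied by $e^{-|x|^2/2}$. Let $\mathcal D=\operatorname{span}\{\ell_k^\alpha\}$, the subspace of $\mathcal P$ of functions even in each variable. By (4.1) with $q=2$, the operator $K_t$ is bounded on $L^2$. So it suffices to consider $f\in\mathcal D$ with $\|f\|=1$. Put $u=T_tf$ and $g_n=\delta^nu\in\mathcal P$.

In every integration by parts below, the boundary term at $x_j=0$ contains a positive power of $x_j$ and therefore vanishes.

**Step 1: quadratic forms.** Define
$$E(g)=\sum_j\|\delta_jg\|^2+2A\|g\|^2=\|\nabla g\|^2+\big\||x|g\big\|^2,$$
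$$\mathfrak a_i(g)=E(g)+4a_i\|g/x_i\|^2,\qquad \mathfrak b_i(g)=\|\delta_i^*g\|^2+\sum_{j\ne i}\|\delta_jg\|^2+2A\|g\|^2.$$
We use $\mathfrak a_i$ and $\mathfrak b_i$ on $x_i\mathcal P$ and on elements of $\mathcal P$ smoothly cut off near $x_i=0$. For such $g$, the formula for $[\delta_i,\delta_i^*]$ gives
$$\mathfrak a_i(g)=\mathfrak b_i(g)-2\|g\|^2+(2a_i+1)\|g/x_i\|^2.\tag{6.1}$$

We have $L=\sum_j\delta_j^*\delta_j+2A$. By (3.2), $\mathfrak a_i(g,e)=\langle g,H_ie\rangle$ for every $e$ in $x_i^2\mathcal D$, the span of the eigenfunctions of $H_i$. Bessel's inequality for the inner product $\mathfrak a_i$ therefore gives
$$\|H_i^{1/2}g\|^2\le\mathfrak a_i(g),\tag{6.2}$$
with equality on $x_i^2\mathcal D$.

By (4.1) with $q=2$ and $\|T_{t/2}\|_{2\to2}=e^{-At}$,
$$\|D^ju\|\lesssim\varepsilon^{-j/4}t^{-j/2}e^{-At},\qquad j\ge0.\tag{6.3}$$
In particular,
$$\sum_{|n|=N}\big(\|g_n\|^2+tE(g_n)\big)\lesssim\varepsilon^{-N}t^{-N}.\tag{6.4}$$

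**Step 2: the case $s\ge t$.** Let $v_i\in x_i^2\mathcal D$. For $i\ne j$ we have $\langle\delta_i^*v_i,\delta_j^*v_j\rangle=\langle\delta_jv_i,\delta_iv_j\rangle$. By Cauchy–Schwarz, (6.1) and $H_i\ge4$,
$$\Big\|\sum_i\delta_i^*v_i\Big\|^2\le\sum_i\mathfrak b_i(v_i)\le2\sum_i\|H_i^{1/2}v_i\|^2.$$
By duality, $\sum_i\|H_i^{-1/2}\delta_ih\|^2\le2\|h\|^2$ for $h\in\mathcal P$. Apply this to each component of $D^{N-1}u$ and use (6.3):
$$\|\varphi(sH)K_tf\|^2\le\frac{t^N}s\|H^{-1/2}D^Nu\|^2\le\frac{2t^N}s\|D^{N-1}u\|^2\lesssim\varepsilon^{-(N-1)/2}\,\frac ts .$$
This proves the proposition for $s\ge t$. From now on, $s\le t$.

**Step 3: cutting off near the boundary.** Fix $i$, and abbreviate $a=a_i$ and $x=x_i$. Put
$$r=\sqrt{(1+a)s},\qquad I_i(g)=\int\min(1,r^2/x^2)\,|g|^2d\mu.$$
Let $0\le\zeta\le1$ be a smooth function of $x$, equal to $0$ for $x\le r$ and to $1$ for $x\ge2r$, with $|\zeta'|\le2/r$. For $g\in\mathcal P$, (6.2) gives
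$$\|\varphi(sH_i)g\|^2\le2\|(1-\zeta)g\|^2+4s\,\mathfrak a_i(\zeta g).$$
Each of $\|(1-\zeta)g\|^2$, $s\|\zeta'g\|^2$ and $s(1+a)\|\zeta g/x\|^2$ is $\lesssim I_i(g)$. Using the definition of $\mathfrak a_i$, or alternatively (6.1), we obtain
$$\|\varphi(sH_i)g\|^2\lesssim sE(g)+I_i(g),\qquad g\in\mathcal P,\tag{6.5}$$
$$\|\varphi(sH_i)g\|^2\lesssim s\,\mathfrak b_i(g)+I_i(g),\qquad g\in x_i\mathcal P.\tag{6.6}$$

**Step 4: orders $N\ge2$.** We use the identity
$$\int|g|^2\Big(v'+\frac{2a-1}xv\Big)d\mu=-2\operatorname{Re}\int v\,\bar g\,\partial_ig\,d\mu.\tag{6.7}$$
Let $0<\beta\le\min(1,a)$, $R=\sqrt{(1+a)t}$ and $v(x)=R^\beta\min(x,R)^{1-\beta}$. The bracket in (6.7) is at least $a(R/x)^\beta$ for $x<R$, and at least $-1$ for $x>R$. Since $v\le R$,
$$a\int_{x<R}(R/x)^\beta|g|^2d\mu\le2\|g\|^2+R^2\|\partial_ig\|^2.$$
Also $\min(1,r^2/x^2)\le(s/t)^{\beta/2}(R/x)^\beta$. Hence
$$I_i(g)\le3\beta^{-1}(s/t)^{\beta/2}\big(\|g\|^2+tE(g)\big),\qquad g\in\mathcal P.\tag{6.8}$$

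For even $N$, take $\beta=\varepsilon$ and combine (6.4), (6.5) and (6.8).

For odd $N$, the function $g_n$ is odd in $x_i$, where $i=i(n)$, so $g_n\in x_i\mathcal P$. If $a\ge1/2$, use (6.8) with $\beta=1/2$. If $a<1/2$, then (6.7) with $v=1/x$ gives $\|g_n/x\|\le2\|\partial_ig_n\|$, and so $I_i(g_n)\le6sE(g_n)$. Now (6.4) and (6.5) give the claim.

**Step 5: the order $N=1$.** Here we must avoid the factor $\varepsilon^{-N}$ in (6.4). For $g\in x_i\mathcal P$, identity (6.7) with $v=1$ and with $v=1/x$ gives
$$\operatorname{Re}\langle\delta_i^*g,g\rangle=\big(\tfrac12-a\big)\int\frac{|g|^2}x\,d\mu+\int x|g|^2d\mu,\qquad \operatorname{Re}\langle\delta_i^*g,g/x\rangle=\|g\|^2-a\|g/x\|^2.$$
If $a\le1/4$, the first identity yields $\int|g|^2x^{-1}d\mu\le4\|g\|\,\|\delta_i^*g\|$. If $a\ge1/4$, the second yields
$$a\|g/x\|^2\le2\|g\|^2+a^{-1}\|\delta_i^*g\|^2\le4\,\mathfrak b_i(g).$$
In both cases,
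$$I_i(g)\le r\int\frac{|g|^2}x\,d\mu\lesssim\sqrt s\,\|g\|\,\mathfrak b_i(g)^{1/2}.\tag{6.9}$$

Since $\delta_i^*\delta_i\ell_k^\alpha=4k_i\ell_k^\alpha$, we have $\sum_i\|\delta_iu\|^2\le\|L^{1/2}u\|^2\lesssim t^{-1}$ and
$$\sum_i\mathfrak b_i(\delta_iu)=\sum_k4|k|\,(4|k|+2A)\,|\langle u,\ell_k^\alpha\rangle|^2\le\|Lu\|^2\lesssim t^{-2}.$$
By (6.6), (6.9) and Cauchy–Schwarz,
$$\|\varphi(sH)K_tf\|^2\lesssim t\big(st^{-2}+\sqrt s\,t^{-3/2}\big)\lesssim(s/t)^{1/2},$$
with an absolute constant. ∎

## 7. The Riesz transforms

We now prove Theorem 1(c) and the rest of (d). The scheme of interpolating $L^2$ decay against a uniform square function bound is classical; compare [DR] and [KKW].

For $\lambda>0$ define, in the weak sense,
$$U_\lambda f=\int_0^\infty\psi(\lambda tH)\,K_t\Delta_tf\,\frac{dt}t .$$
Write $\psi=\varphi^2$. By Proposition 6.1, Cauchy–Schwarz and the spectral theorem,
$$\begin{aligned}\int_0^\infty|\langle\psi(\lambda tH)K_t\Delta_tf,F\rangle|\frac{dt}t&\lesssim\Lambda\min(\lambda,\lambda^{-1})^\nu\int_0^\infty\|\Delta_tf\|\,\|\varphi(\lambda tH)F\|\frac{dt}t\\&\lesssim\Lambda\min(\lambda,\lambda^{-1})^\nu\,\|f\|\,\|F\|.\end{aligned}\tag{7.1}$$
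This justifies Fubini's theorem in $(\lambda,t)$. Since $\int_0^\infty\psi(z)\,dz/z=\log2$, we get
$$\int_0^\infty U_\lambda\,\frac{d\lambda}\lambda=c_NR_N,\qquad c_N=\log2\int_0^\infty z^{N/2}\psi(z)\frac{dz}z>0,\tag{7.2}$$
first on $\mathcal D$ and then on $L^2(\mu)$.

Pointwise Cauchy–Schwarz also gives
$$|\langle U_\lambda f,F\rangle|\le\int_XV_Nf\,\Big(\int_0^\infty|\psi(tH)F|^2\frac{dt}t\Big)^{1/2}d\mu.$$
Fix $\theta\in[\theta_0,1)$. By Lemma 2.2, we may apply (5.1) in $L^{p_\theta}(w_\theta)$ and (3.4) in the dual space $L^{p_\theta'}(w_\theta^{1-p_\theta'})$. This gives
$$\|U_\lambda\|_{L^{p_\theta}(w_\theta)}\lesssim\varepsilon^{-\gamma_N(p_\theta)}\quad\text{uniformly in }\lambda.\tag{7.3}$$

Interpolate (7.1) and (7.3) by (2.1), and integrate in $\lambda$ using (7.2):
$$\|R_N\|_{L^p(w)}\lesssim\frac{\Lambda^{1-\theta}\,\varepsilon^{-\theta\gamma_N(p_\theta)}}{(1-\theta)\,\nu}.\tag{7.4}$$
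The exponent $\gamma_N$ is continuous in $p$. So we can choose $\theta$, depending only on $p,Q,N,\eta$, such that
$$(1-\theta)N+\theta\gamma_N(p_\theta)\le\gamma_N(p)+\eta.$$
With the values of $\Lambda$ and $\nu$ from Proposition 6.1, this proves (c).

Under the hypotheses of (d), either $p_\theta\ge2$ or $w_\theta\equiv1$. For $N=1$ we may then use (5.2) in place of (5.1), which removes $\varepsilon$ from (7.3). Since $\Lambda=1$ and $\nu=1/8$, the resulting bound in (7.4) depends only on $p$ and $Q$. This completes the proof of Theorem 1. ∎

## 8. Proof of Theorem 2

**(a)** Put $M=\lfloor N/2\rfloor$ and $K=\lceil N/2\rceil$, and take all $a_i=\varepsilon_0$. If $Lf=\lambda f$, then $|R_Nf|$ and $g_{N,m}f$ are fixed positive multiples of $\lambda^{-N/2}|D^Nf|$. We test on two eigenfunctions, each with eigenvalue $4K+2A\le6K$.

First let $d=K$ and $f=\prod_if_0(x_i)$, where $f_0(x)=(x^2-\varepsilon_0)e^{-x^2/2}$. In $L^p(x^{2\varepsilon_0-1}dx)$,
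$$\|f_0\|_p\lesssim1,\qquad\|\delta f_0\|_p=\|2xe^{-x^2/2}\|_p\gtrsim1,\qquad\|\delta^2f_0\|_p=\|2e^{-x^2/2}\|_p\gtrsim\varepsilon_0^{-1/p}.$$
The component $n=(2,\dots,2)$ or $n=(2,\dots,2,1)$ gives $\|D^Nf\|_p\gtrsim\varepsilon_0^{-M/p}\|f\|_p$.

Next let $d=K\lfloor1/\varepsilon_0\rfloor$, so that $K/2\le A\le K$. Take $f=P(|x|^2)e^{-|x|^2/2}$, where $P$ is the monic Laguerre polynomial of degree $K$ and parameter $A-1$. Consider the multi-indices $n$ with $M$ entries equal to $2$ and, if $N$ is odd, one further entry $n_j=1$. For these,
$$\delta^nf=2^KK!\,e^{-|x|^2/2}\quad(N\text{ even}),\qquad\delta^nf=2^KK!\,x_je^{-|x|^2/2}\quad(N\text{ odd}).$$
Counting them gives
$$|D^Nf|\gtrsim d^{M/2}|x|^{N-2M}e^{-|x|^2/2}.$$
The image of $\mu$ under $x\mapsto|x|$ is a multiple of $\rho^{2A-1}d\rho$. So the ratio of the $L^p$ norms of $|x|^{N-2M}e^{-|x|^2/2}$ and $f$ is a positive continuous function of $A\in[K/2,K]$. Hence $\|D^Nf\|_p\gtrsim\varepsilon_0^{-M/2}\|f\|_p$. The two examples together prove (a).

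**(b), orders $N=1,2$.** We follow [OSS, CJLL] and use [CJLL, Theorem 1.3]:

> Let $\mathcal A$ be self-adjoint with a positive spectral lower bound, and let $e^{-t\mathcal A}$ be sub-Markovian. For $0\le f\in L^1\cap L^2$ and $\lambda>0$, one can write $f=\mathcal Au+h$, where $0\le u\in\operatorname{Dom}\mathcal A$, $0\le h\le\lambda$, $\|h\|_1\le\|f\|_1$ and $\lambda\mu(\{u>0\})\le\|f\|_1$.

This applies to $\mathcal A=L^{N/2}$, using subordination when $N=1$. By the $L^2$ boundedness of the Riesz transforms, $u\in W^{N,2}_{\rm loc}(X)$. Hence $D^Nu=0$ almost everywhere on $\{u=0\}$. Since $R_Nf=D^Nu+R_Nh$,
$$\mu(\{|R_Nf|>\tau\})\le\big(\lambda^{-1}+\lambda\tau^{-2}\|R_N\|_{2\to2}^2\big)\|f\|_1.$$
Choose $\lambda=\tau/\|R_N\|_{2\to2}$, and split a general $f$ into four nonnegative parts.

**(b), orders $N\ge3$.** Let $A\ge N$ and $v=\mu(\{|x|<1\})$. Put $c_0=1/(v\,\Gamma(A+1))$. The kernels of $W_t$ and $T_t$ at $y=0$ are
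$$W_t(x,0)=c_0(4t)^{-A}e^{-|x|^2/4t},\qquad G_t(x,0)=c_0(2\sinh2t)^{-A}e^{-\frac12|x|^2\coth2t}.$$
For $0<\rho<1$ let $f_\rho=G_{\rho^3}(\cdot,0)$, so that $\|f_\rho\|_1\le1$. For $|n|=N$,
$$\rho^{2A}(\delta^nL^{-N/2}f_\rho)(\rho x)=\frac1{\Gamma(N/2)}\int_0^\infty\Phi_\rho(u+\rho,x)\,u^{N/2-1}du,$$
where, with $b=\rho^2\coth(2\rho^2u)$,
$$\Phi_\rho(u,x)=c_0\Big(\frac{\rho^2}{2\sinh(2\rho^2u)}\Big)^Ae^{-\rho^2|x|^2/2}\,\partial^ne^{-(b-\rho^2)|x|^2/2}.$$
We have $b\ge1/(2u)$ and $0\le b-\rho^2\le1/(2u)$. For fixed $x$, $d$ and $\alpha$, it follows that $|\Phi_\rho(u,x)|\le C(1+u)^{-A}$ uniformly in $\rho$. Also $\Phi_\rho(u+\rho,x)\to\partial^nW_u(x,0)$ as $\rho\to0$. By dominated convergence,
$$\rho^{2A}(R_Nf_\rho)(\rho x)\longrightarrow(\partial^nk(x))_{|n|=N},\qquad k(x)=\frac{\Gamma(A-N/2)}{2^N\Gamma(N/2)\Gamma(A+1)}\,\frac{|x|^{N-2A}}v .$$

The map $F\mapsto\rho^{2A}F(\rho\,\cdot)$ preserves the quasi-norm of $L^{1,\infty}(\mu)$. By Fatou's lemma, the weak type norm of $R_N$ is therefore at least the $L^{1,\infty}$ quasi-norm of the limit.

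The $N$th radial derivative of $|x|^{N-2A}$ has modulus at least $A^N|x|^{-2A}$. Moreover, $\Gamma(A-N/2)/\Gamma(A+1)\gtrsim A^{-N/2-1}$. Thus
$$|(\partial^nk(x))_{|n|=N}|\gtrsim\frac{A^{N/2-1}}{v|x|^{2A}}.$$
The function $1/(v|x|^{2A})$ has $L^{1,\infty}(\mu)$ quasi-norm $1$. This proves (b).

**(c)** The operators $e^{2At}T_t$ are multipliers of the stated form, given by point masses. As $t\to\infty$, they converge strongly in $L^2$ to the projection onto $\ell_0^\alpha$. By Fatou's lemma, the supremum of their $L^p$ norms is at least
$$\|\ell_0^\alpha\|_p\,\|\ell_0^\alpha\|_{p'}=\big((2/p)^{1/p}(2/p')^{1/p'}\big)^A.$$
The base is larger than $1$ when $p\ne2$. ∎
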